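\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Classifying the Type I + II Seesaw in the Two Higgs Doublet Model with a Gauged U(1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauged $U(1)$ can remove the flavor changing scalar couplings of the Two Higgs Doublet Model and, with a scalar singlet and a scalar triplet, accommodate the type I + II seesaw. So far this has been shown through examples. We classify these models, allowing any number of right-handed neutrinos with arbitrary real charges. Exactly fourteen scalar sectors are free of physical Goldstone bosons, and each has a stable neutral vacuum. We solve the anomaly conditions for heavy right-handed neutrinos in general. With three of them and a triplet coupling of full rank, there are exactly ten family dependent models: eight predict a two-zero texture, one predicts a cubic relation among the neutrino mass entries, and one is excluded. In the $B-L$ models, gauge invariance can force type II dominance if and only if at least six right-handed neutrinos are allowed.
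\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations call for masses that the Standard Model (SM) does not provide. Two standard remedies are the type I seesaw, based on heavy right-handed neutrinos \cite{typeI}, and the type II seesaw, based on a scalar triplet \cite{typeII}. Either can be added to a Two Higgs Doublet Model (2HDM) in which a gauged $U(1)_X$ keeps one doublet away from the charged fermions \cite{Ko,Campos,Camargo}.

Cogollo, Matheus, de Melo and Queiroz \cite{source} combined the two mechanisms in this 2HDM-$U(1)_X$. They took family universal charges and either three right-handed neutrinos or none, and they studied mass matrices proportional to the identity. For two doublets, a charged singlet and a triplet they found five scalar potentials. This leaves open which models exist altogether, what they predict for flavor, and whether the gauge symmetry can decide which seesaw dominates.

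Related classifications do not include the triplet. Flavored 2HDMs with a gauged $U(1)$ were classified with the SM fermions in \cite{Nottensteiner} and with a type I seesaw in \cite{Ordell}; see also \cite{Prajapati}. Those works allow more general charged fermion couplings than we do. Textures from a gauged $U(1)$ with one doublet were classified for the type I and type III seesaws in \cite{Araki,Cebola}. Individual flavored models with a triplet or a second doublet appear in \cite{flavored}. Chiral fermions that all obtain their masses from one singlet were found by a computer search in \cite{Wong}, for a $U(1)$ under which the SM is neutral.

Here we answer the three questions above analytically, with no bound on the charges. Section II fixes the framework. Section III states the classification, Section IV discusses its consequences, and Section V concludes. The longer proofs are in the Appendix.

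\section{The 2HDM-$U(1)_X$ and its charges}

The scalars are two doublets $\Phi_{1,2}$, a singlet $\Phi_s$ and a triplet $\Delta$. Their vacuum expectation values ($vev$s) are $v_1,v_2,v_s,v_t$. We write $\Delta$ as a symmetric matrix that transforms like $\Phi\Phi^T$, with neutral component $\Delta_{22}$. The fermions are those of the SM and $n$ left-handed singlets $N_i$, the conjugates of the right-handed neutrinos.

A \emph{model} is a charge assignment together with all the renormalizable couplings it allows. Its neutral fermion mass matrix and its seesaw matrix are
\begin{equation}
{\cal M}=\begin{pmatrix}M_L&M_D\\ M_D^T&M_R\end{pmatrix},\quad
m=M_L-M_DM_R^{-1}M_D^T .
\label{seesaw}
\end{equation}
We work at tree level and require the following.
\begin{itemize}
\item[(a)] The anomalies cancel. $\Phi_2$ gives the observed charged fermion masses and quark mixing, and $U(1)_X$ forbids $\Phi_1$ to couple to charged fermions.
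\item[(b)] $\Phi_s$ is charged, the four $vev$s are nonzero and electrically neutral, and no physical scalar is massless.
\item[(c)] $M_R$ is nonsingular.
\end{itemize}
Section \ref{nosinglet} shows that (c) holds whenever the three lightest neutrinos are mostly active and the others are massive. Where stated, we also require the following.
\begin{itemize}
\item[(d)] The charges allow $\det M_L\neq0$.
\item[(e)] The allowed entries of ${\cal M}$ connect the three lepton families. Otherwise an exact $Z_2$ prevents one family from mixing.
\end{itemize}

Adding a multiple of hypercharge to $X$ only redefines the kinetic mixing. Using this freedom and a rescaling, we set
\begin{equation}
\begin{array}{c|cccccc}
 &\Phi_2&\Phi_s&\Phi_1&\Delta&L_\alpha&N_i\\ \hline
X&0&2&2k&2j&-\ell_\alpha&x_i
\end{array}
\end{equation}
with all charges real. Reversing the sign of $X$ and renaming $\Phi_s\leftrightarrow\Phi_s^\dagger$ lets us take $j\geq0$, and $k>0$ when $j=0$. We count models up to these operations and permutations of the families.

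Since $\Phi_2$ is neutral, the charged fermions are vector-like under $X$. The quark charge matrix commutes with $M_uM_u^\dagger$ and $M_dM_d^\dagger$, so the observed mixing makes it universal. The $SU(3)^2X$ and $YX^2$ anomalies then vanish, while $SU(2)^2X$ and $Y^2X$ fix the quark charge to $\sum\ell_\alpha/9$. The remaining content of (a) is
\begin{gather}
\sum_i x_i=\sum_\alpha\ell_\alpha,\qquad \sum_i x_i^3=\sum_\alpha\ell_\alpha^3,\label{anom}\\
2k\neq\ell_\alpha-\ell_\beta\quad\text{for all }\alpha,\beta.\label{nfc}
\end{gather}
In particular $k\ne0$. The allowed mass terms are
\begin{align}
(M_L)_{\alpha\beta}:&\quad \ell_\alpha+\ell_\beta=2j,\nonumber\\
(M_D)_{\alpha i}:&\quad x_i=\ell_\alpha\ \ (\Phi_2),\quad x_i=\ell_\alpha-2k\ \ (\Phi_1),\nonumber\\
(M_R)_{il}:&\quad x_i+x_l\in\{0,\pm2\}.\label{rules}
\end{align}

A nonzero term in $\det M_L$ means that the reflection $\ell\to2j-\ell$ permutes the three lepton charges. Labelling the families $0,+,-$, condition (d) is therefore equivalent to
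\begin{equation}
(\ell_0,\ell_+,\ell_-)=(j,\,j+z,\,j-z),\qquad z\geq0.
\label{ell}
\end{equation}
On the SM fermions this gives $X=j(B-L)-z(L_+-L_-)$. For universal charges, (d) only says that the triplet couples to leptons. Charge assignments I and II of Ref.~\cite{source} are $(j,z)=(1,0)$ and $(0,0)$.

\section{Seesaw realizations}

\subsection{Scalar potentials}

Let $\Phi_s^{[r]}$ denote $\Phi_s^r$ for $r\ge0$ and $(\Phi_s^\dagger)^{|r|}$ for $r<0$. Because $\Phi_1$ and $\Phi_s$ are charged, the only candidates for phase dependent terms in the potential are
\begin{align}
A_r&=\Phi_1^\dagger\Phi_2\,\Phi_s^{[r]}, & r&=\pm1,\pm2,\nonumber\\
B_{p,q}&=\Phi_a^T\Delta^\dagger\Phi_b\,\Phi_s^{[q]}, & q&=0,\pm1,
\end{align}
and their conjugates. Here $p=0,1,2$ counts how many of $a,b$ equal 1. The operator $A_r$ is allowed when $k=r$, and $B_{p,q}$ is allowed when $j=pk+q$.

\begin{table}[t]
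\centering
\begin{tabular}{c|c|l|l}
\hline
$j$&$k$&Allowed operators&Ref.~\cite{source}\\ \hline\hline
0&$1/2$&$B_{0,0},\ B_{2,-1}$&BM 5 (ii)\\
0&1&$A_1,\ B_{0,0},\ B_{1,-1}$&BM 5 (i)\\
0&2&$A_2,\ B_{0,0}$&\\ \hline
1&$-2$&$A_{-2},\ B_{0,1}$&\\
1&$-1$&$A_{-1},\ B_{0,1}$&\\
1&$1/2$&$B_{0,1},\ B_{2,0}$&BM 1 (ii)\\
1&1&$A_1,\ B_{0,1},\ B_{1,0},\ B_{2,-1}$&BM 1 (i)\\
1&2&$A_2,\ B_{0,1},\ B_{1,-1}$&BM 1 (iii)\\ \hline
2&1&$A_1,\ B_{1,1},\ B_{2,0}$&\\
2&2&$A_2,\ B_{1,0}$&\\
3&1&$A_1,\ B_{2,1}$&\\
3&2&$A_2,\ B_{1,1},\ B_{2,-1}$&\\
4&2&$A_2,\ B_{2,0}$&\\
5&2&$A_2,\ B_{2,1}$&\\ \hline
\end{tabular}
\caption{The fourteen scalar sectors. The last column gives the corresponding benchmark model (BM) of Ref.~\cite{source}.}
\label{scalars}
\end{table}

\medskip
\noindent{\bf Result 1.} \emph{For $k\neq0$, condition (b) can be met if and only if $(j,k)$ appears in Table~\ref{scalars}. In each case there is an open set of couplings for which the potential is bounded from below and the vacuum in (b) is its only global minimum, up to gauge transformations. Any four positive $vev$s can be obtained.}
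\medskip

The proof is in Appendix \ref{appS} and does not involve the fermions. Nine of the sectors are absent from Ref.~\cite{source}. Two of them fit the fermion content of its BM 1: in the notation used there, $k=-1$ and $k=-2$ are $Q_{X1}=-\frac32(u+3d)$ and $Q_{X1}=-\frac12(7u+17d)$. Its potential BM 1 (iii) also admits the operator $A_2$. The four relations $k=\pm1,\pm2$ are known from models without a triplet \cite{Ordell}.

For $j\geq2$ the triplet cannot couple to $\Phi_2\Phi_2$. Its $vev$ is then tied to the symmetry breaking through $\Phi_1$.

\subsection{Any number of right-handed neutrinos}

A \emph{block of type} $\sigma\in\{0,\pm1\}$ is either one fermion of charge $\sigma$ or two fermions of charges $\sigma\pm w$, with $w$ real. Let $n_\pm$ be the number of fermions in blocks of type $\pm1$.

\medskip
\noindent{\bf Result 2.} \emph{Condition (c) and Eq.~\eqref{anom} can both be met if and only if the $N_i$ split into blocks with}
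\begin{equation}
n_+-n_-=\sum_\alpha\ell_\alpha,\qquad
6\sum_{\rm pairs}\sigma w^2=\sum_\alpha(\ell_\alpha^3-\ell_\alpha).
\label{general}
\end{equation}
\emph{Under (d) these equations become}
\begin{equation}
n_+-n_-=3j,\qquad \sum_{\rm pairs}\sigma w^2=\frac{j^3-j}{2}+jz^2 .
\label{blocks}
\end{equation}
\emph{Hence $n\geq3j$. For $z=0$ the bound is attained in all fourteen sectors.}
\medskip

To prove this, take a nonzero term of $\det M_R$ and decompose its permutation into cycles. By Eq.~\eqref{rules}, a fixed point is a block, and an even cycle splits into pairs that are blocks.

In a longer odd cycle, the alternating sum of the relations $x_i+x_{i+1}\in\{0,\pm2\}$ shows that every $x_i$ is an integer. If all had $|x_i|\ge2$, neighbors would have opposite signs, which an odd cycle does not permit. So one charge is $0$ or $\pm1$. It forms a block, and the rest of the cycle splits into pairs. Conversely, every splitting into blocks allows a nonsingular block diagonal $M_R$.

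A pair contributes $2\sigma$ to $\sum x_i$ and $2\sigma+6\sigma w^2$ to $\sum x_i^3$, while a single fermion contributes $\sigma$ to both. This gives Eq.~\eqref{general}, and Eq.~\eqref{ell} gives Eq.~\eqref{blocks}. Finally, three copies of
\begin{equation}
x=j,\ j-2,\ \ldots,\ 2-j
\label{chain}
\end{equation}
contain $3j$ fermions (none if $j=0$). They split into blocks because the list is symmetric under $x\to2-x$. They satisfy Eq.~\eqref{anom} for $z=0$ because the charges other than $j$ are symmetric under $x\to-x$. This completes the proof. Pairing massive fermions in the anomaly sums is the idea behind the discrete anomaly conditions of Ref.~\cite{Ibanez}.

Results 1 and 2, together with Eq.~\eqref{nfc}, describe every model that obeys (a)--(c). We now extract the most economical ones.

\subsection{Three right-handed neutrinos}

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c|l}
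\hline
Model&$j$&$k$&$z$&$x_i$&Prediction\\ \hline\hline
1&1&$1/2$&2&$1,3,-1$&Eq.~\eqref{T}\\
2&1&$1/2$&4&$1,5,-3$&Eq.~\eqref{T}\\
3&1&$1$&4&$1,5,-3$&Eq.~\eqref{T}\\
4&1&$-1$&4&$1,5,-3$&Eq.~\eqref{T}\\
5&0&$1/2$&2&$0,1,-1$&Eq.~\eqref{T}\\
6&0&$1/2$&3&$0,2,-2$&Eq.~\eqref{T}\\
7&0&1&4&$0,2,-2$&Eq.~\eqref{T}\\
8&0&2&6&$0,2,-2$&Eq.~\eqref{T}\\
9&0&$1/2$&2&$0,2,-2$&Eq.~\eqref{R}\\
10&0&2&8&$0,4,-4$&Eq.~\eqref{T}, $m_{++}=0$\\ \hline
\end{tabular}
\caption{All family dependent models with $n=3$ that obey (a)--(e). The lepton charges are given by Eq.~\eqref{ell}.}
\label{flavor}
\end{table}

\noindent{\bf Result 3.} \emph{Let $n=3$ and assume (a)--(e). The universal models are the five with $j=1$ and $x=(1,1,1)$, and the three one-parameter families with $j=0$ and $x=(0,y,-y)$. The family dependent models are exactly the ten in Table~\ref{flavor}. In the basis $(0,+,-)$, where the charged leptons are diagonal, models 1--8 give}
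\begin{equation}
m=\begin{pmatrix}\times&\times&0\\ \times&\times&\times\\ 0&\times&0\end{pmatrix}.
\label{T}
\end{equation}
\emph{Model 9 gives}
\begin{equation}
m_{0+}^2\,m_{--}=m_{0-}^2\,m_{++}.
\label{R}
\end{equation}
\emph{In these nine models a generic matrix of the stated form can be realized. Model 10 has three zeros.}
\medskip

The proof is in Appendix \ref{appF}. The universal models leave $m$ arbitrary, since $M_L$ is unconstrained. By contrast, every family dependent model makes a prediction.

The fermion charges of model 1 appear in \cite{Araki} and those of models 2--4 in \cite{Cebola}, both for a pure type I seesaw. For models 2--4 the type I term alone obeys the further condition $m_{00}m_{++}=m_{0+}^2$, which the triplet removes.

In models 5--8 the $N_i$ do not mirror the lepton charges, and both seesaws are indispensable. The type I term alone leaves $L_-$ unmixed, and the type II term alone leaves $L_0$ unmixed. Model 9 has the fermions of the minimal gauged $L_\mu-L_\tau$ model \cite{Araki,Asai}. The triplet replaces the two vanishing minors of that model by the single condition \eqref{R}.

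\subsection{Type II dominance}

For universal charges with $j\geq1$ the gauged symmetry is $B-L$. With $n=3$, type II dominance can then only come from a choice of couplings. With more fermions it can be a consequence of the symmetry.

\begin{table}[t]
\centering
\begin{tabular}{c|c|l|c}
\hline
$j$&$n$&Charges $x_i$&Rank\\ \hline\hline
1--5&$3j$&three copies of Eq.~\eqref{chain}&3\\
4&12&$6,\ 2_{(5)},\ 0_{(5)},\ -4$&0\\
5&15&$7,\ 5,\ 3_{(2)},\ 1_{(7)},\ -1_{(2)},\ -3,\ -5$&3\\
5&15&$7,\ 3_{(6)},\ 1,\ -1_{(6)},\ -5$&1\\ \hline
\end{tabular}
\caption{The minimal $B-L$ spectra in which every $N_i$ is connected to the leptons. Subscripts are multiplicities. The last column is the generic rank of the type I term.}
\label{minimal}
\end{table}

\medskip
\noindent{\bf Result 4.} \emph{Assume (a)--(d), $z=0$ and $j\ge1$.}

(i) \emph{If $M_DM_R^{-1}M_D^T$ vanishes for all allowed couplings, then $n\geq6$. For $n=6$ this happens precisely when $j=2$ and the charges are $1\pm w_r$, $r=1,2,3$, with $\sum_r w_r^2=3$ and no $w_r^2$ equal to 1.}

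(ii) \emph{If $n=3j$ and every $N_i$ is connected to the leptons by allowed mass terms, the spectrum is one of the eight in Table~\ref{minimal}. The type I term vanishes identically in exactly one of them.}
\medskip

The proof is in Appendix \ref{appD}. A chiral example of (i) is $w=(11,5,1)/7$, for which the $N_i$ have $B-L$ charges
\begin{equation}
\tfrac17\,(9,\,6,\,4,\,3,\,1,\,-2).
\end{equation}
Both their sum and the sum of their cubes equal 3, and one singlet with $B-L=1$ makes them all massive. No Dirac coupling is allowed, so the lightest of them is stable. The choice $w=(5,1,1)/3$ gives instead the four charges of Ref.~\cite{Patra} and a vector-like pair.

In the twelve fermion spectrum with rank 0, Dirac couplings to $\Phi_1$ are allowed, yet their tree level contribution cancels. Cancellations of this kind are known from extended seesaw models \cite{Dev}. Here the charges impose it.

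\subsection{Scalar singlet absent}
\label{nosinglet}

It remains to justify (c). Let $m_l$ be the largest of the three lightest masses and $m_h$ the smallest of the other $n$. In the Takagi decomposition ${\cal M}=UDU^T$, write the singlet rows of $U$ as $(V,W)$, where $V$ has the three light columns. Define $\sin\theta=\|V\|$, the largest singlet amplitude in any combination of the light states. Then
\begin{equation}
M_R=VD_lV^T+WD_hW^T,\qquad WW^\dagger=1-VV^\dagger .
\end{equation}
The square matrix $W$ has smallest singular value $\cos\theta$. The smallest singular value of $M_R$ therefore satisfies
\begin{equation}
\sigma_{\min}(M_R)\ \geq\ m_h\cos^2\theta-m_l\sin^2\theta .
\label{bound}
\end{equation}
So $m_h>0$ and $\theta<\pi/4$ imply (c), for any flavor structure.

This also settles BM 3 of Ref.~\cite{source} when $M_R=0$. The regime retained there has $m_l\sim0.1$~eV and $m_h\sim100$~MeV. Equation \eqref{bound} then gives $\tan^2\theta\geq m_h/m_l\sim10^9$. One combination of the light states is sterile to a part in $10^9$, so they cannot be the three observed neutrinos.

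\section{Discussion}

The physical content of Table~\ref{flavor} depends on how $(0,+,-)$ is matched to $(e,\mu,\tau)$. In the notation of \cite{FGM}, taking $L_-=L_e$ in Eq.~\eqref{T} gives the textures $A_1$ and $A_2$. They require normal ordering and have $m_{ee}=0$, and they remain compatible with current data \cite{Denton}. Taking $L_0=L_e$ gives $B_3$ and $B_4$, which are in tension with cosmology \cite{Denton}. The remaining matchings are excluded, as is the three-zero texture of model 10 \cite{FGM}.

For model 9 with $L_0=L_e$, the prediction is
\begin{equation}
G\equiv m_{e\mu}^2m_{\tau\tau}-m_{e\tau}^2m_{\mu\mu}=0.
\end{equation}
Without the triplet this model needs quasi-degenerate neutrinos \cite{Asai}. With it, lighter spectra are possible. Take $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.56$ and $\delta_{CP}=\pi$. The last two columns of the mixing matrix are then $(0.551,0.613,-0.567)$ and $(-0.148,0.740,0.656)$. Choose real eigenvalues $m_1$, $\sqrt{m_1^2+75}$ and $-\sqrt{m_1^2+2500}$, in meV. Direct substitution gives
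\begin{equation*}
\begin{array}{c|cccc|c}
m_1&m_{e\mu}&m_{e\tau}&m_{\mu\mu}&m_{\tau\tau}&G\\ \hline
10&7.8&4.9&-22.2&-15.2&<0\\
25&9.4&7.4&-18.8&-9.3&>0
\end{array}
\end{equation*}
None of the four entries vanishes in between. By continuity the model has a solution with these oscillation parameters and $\sum|m_i|<0.11$~eV. We have not determined the smallest possible sum.

All fourteen sectors admit a heavy $Z'$. For large $v_s=\langle\Phi_s\rangle$ and small kinetic mixing, $m_{Z'}^2\simeq8g_X^2v_s^2$.

The sectors with $j\geq2$ can also lower the type II scale, as power counting indicates. Suppose that the masses of $\Phi_1$ and $\Delta$ and the trilinear couplings are of order $M\gg v_s,v_2$, and that the quartic couplings are of order one. The operators of Table~\ref{scalars} then induce
\begin{equation}
v_1\sim v_2\Big(\frac{v_s}{M}\Big)^{k},\qquad v_t\sim\frac{v_2^2}{M}\Big(\frac{v_s}{M}\Big)^{j}.
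\end{equation}
Such multi-step suppressions were proposed in \cite{multistep}. Here the exponent is a gauge charge, and Result 1 bounds it by five. For $j=4$ and $v_s=100$~TeV, $v_t\sim0.05$~eV needs only $M\sim10^7$~GeV, compared with about $10^{15}$~GeV in the ordinary type II seesaw.

\section{Conclusions}

We have replaced the list of examples of the type I + II seesaw in the 2HDM-$U(1)_X$ by a classification. There are fourteen scalar sectors, and Eq.~\eqref{general} gives all their heavy neutrino spectra. With three right-handed neutrinos and a triplet coupling of full rank, family dependent charges always lead to a testable condition on the neutrino mass matrix. In the $B-L$ models, six right-handed neutrinos is the smallest number for which gauge invariance selects the type II seesaw.

The results hold at tree level, and the textures refer to the seesaw formula \eqref{seesaw}. Models with a rank deficient triplet coupling are covered by Results 1 and 2 but not by Table~\ref{flavor}. We have not studied models with massless sterile fermions, or collider and dark matter constraints.

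\appendix

\section{Proof of Result 1}
\label{appS}

\emph{Necessity.} Hypercharge allows a monomial of degree at most four to have net triplet number $0$ or $\pm1$. Those with net number $\pm1$ are the $B_{p,q}$ and their conjugates. Among the others, a phase dependent monomial that is not an $A_r$ or its conjugate would require $k=0$ or a neutral singlet.

The phase independent terms are invariant under four rephasings, which act freely on nonzero $vev$s. Only two of these directions are gauge directions. With fewer than two allowed operators, at least three rephasings survive and a physical Goldstone boson appears. So at least two operators must be allowed.

At most one $A_r$ is allowed. If one is, then $k=r$ and we need some $B_{p,q}$. Otherwise we need two operators $B$, with $(p-p')k=q'-q$ and $p\ne p'$. The only new value is then $|k|=1/2$, with $\{p,p'\}=\{0,2\}$.

Choose for the moment $k>0$ instead of $j\geq0$. The relation $j=pk+q$ gives
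\begin{align*}
k=\tfrac12:&\quad j=0,1,\\
k=1:&\quad j=-1,0,\dots,3,\\
k=2:&\quad j=-1,0,\dots,5.
\end{align*}
Reversing the signs in the two cases with $j=-1$ yields Table~\ref{scalars}.

\emph{Existence.} Fix positive $vev$s and put $\phi_a=\Phi_a/v_a$, $s=\Phi_s/v_s$ and $\delta=\Delta/v_t$. To each allowed operator attach a gauge covariant polynomial of degree at most two:
\begin{align*}
A_{\pm1}:&\quad \phi_1-s^{[\pm1]}\phi_2,\\
A_{\pm2}:&\quad s^{[\mp1]}\phi_1-s^{[\pm1]}\phi_2,\\
B_{p,q}:&\quad s^{[-q]}\delta-\tfrac12(\phi_a\phi_b^T+\phi_b\phi_a^T).
\end{align*}
Let $F$ and $F'$ belong to the first two operators in the relevant row of Table~\ref{scalars}. Up to an overall scale, take the renormalizable invariant potential
\begin{align}
V_0={}&(|s|^2-1)^2+\sum_{a=1,2}(\phi_a^\dagger\phi_a-1)^2\nonumber\\
&+({\rm Tr}\,\delta^\dagger\delta-1)^2+\|F\|^2+\|F'\|^2 .
\end{align}

Work in the gauge $s>0$, $\phi_2=(0,h)^T$, $h>0$. A zero of $V_0$ has $s=h=1$. For integer $k$, the conditions $F=F'=0$ give $\phi_1=\phi_2$ and $\delta=\phi_2\phi_2^T$. For $k=1/2$ they give $\delta=\phi_2\phi_2^T=\phi_1\phi_1^T$, so $\phi_1=\pm\phi_2$, and the gauge transformation $e^{i\pi X}$ relates the two signs. The zeros thus form one gauge orbit, which is neutral and has the prescribed $vev$s.

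A null vector of the Hessian must solve the same equations, linearized. These give $ds=dh=0$. For integer $k$ they then give $d\phi_1=0$ and $d\delta=0$. For $k=1/2$ they give $d\delta=0$ and $\phi_1d\phi_1^T+d\phi_1\phi_1^T=0$, so again $d\phi_1=0$. Every physical scalar is therefore massive.

The quartic part of $V_0$ is strictly positive away from the origin. After a small change of all allowed couplings, the potential stays bounded from below and its global minima stay near this orbit. By the implicit function theorem there is exactly one nearby minimum in the chosen gauge, and it is nondegenerate. Electromagnetic transformations preserve the gauge choice, so they fix this minimum, and it is neutral.

\section{Proof of Result 3}
\label{appF}

Result 2 gives $j\in\{0,1\}$. If $j=1$, all blocks have type $+1$, and Eq.~\eqref{blocks} gives $x=(1,1+z,1-z)$. If $j=0$, Eq.~\eqref{anom} gives $\sum x_i=\sum x_i^3=0$. Then $x_1x_2x_3=0$, so $x=(0,y,-y)$ with $y\geq0$. This settles $z=0$.

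Now let $z>0$ and call the singlets $N_0,N_+,N_-$ in the order just given. The matrix $M_L$ has only the entries $00$ and $+-$, and Eq.~\eqref{nfc} reads $|2k|\notin\{z,2z\}$.

\emph{Case $j=1$.} Here $x=\ell$, so Eq.~\eqref{nfc} forbids Dirac couplings to $\Phi_1$ and $M_D$ is diagonal. Condition (e) needs a mass term $N_0N_\pm$, that is, $z=2$ or $z=4$. Comparing with Table~\ref{scalars} leaves $k=1/2$ for $z=2$ and $k=1/2,\pm1$ for $z=4$. These are models 1--4. They have
\begin{equation*}
M_R=\begin{pmatrix}a&0&b\\0&0&c\\b&c&d\end{pmatrix},\quad
M_R^{-1}\propto\begin{pmatrix}-c^2&bc&0\\ bc&ad-b^2&-ac\\0&-ac&0\end{pmatrix},
\end{equation*}
with $d=0$ for $z=4$. This gives Eq.~\eqref{T}, with $m_{0+}$ and $m_{++}$ generically nonzero.

\emph{Case $j=0$.} Here $2k\in\{1,2,4\}$. By Eq.~\eqref{nfc}, a neutral singlet does not couple to $L_\pm$. So $y>0$, and any path from $L_0$ to $L_\pm$ passes through $N_\pm$. Linking $N_\pm$ to $N_0$ or $L_0$ requires $y=2$ or $y=2k$. Linking $N_\pm$ to $L_\pm$ requires
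\begin{equation*}
y\in\{z,\ |z-2k|,\ z+2k\}.
\end{equation*}
These conditions are also sufficient for (e). Their solutions are as follows.
\begin{itemize}
\item If $y=2k$, then $z=2k$ is forbidden and $z=4k$ remains. This gives models 5, 7 and 10.
\item If $y=2$ and $2k=1$, then $z\in\{1,2,3\}$, and $z=1$ is forbidden. This gives models 9 and 6.
\item If $y=2$ and $2k=4$, then $z\in\{2,6\}$, and $z=2$ is forbidden. This gives model 8.
\end{itemize}

For $y=2$ we have
\begin{equation*}
M_R=\begin{pmatrix}a&b&b'\\ b&0&c\\ b'&c&0\end{pmatrix}
\end{equation*}
and
\begin{equation*}
M_R^{-1}\propto\begin{pmatrix}-c^2&b'c&bc\\ b'c&-b'^2&bb'-ac\\ bc&bb'-ac&-b^2\end{pmatrix}.
\end{equation*}
In model 9, $M_D$ is diagonal. The matrix $M_R^{-1}$ obeys Eq.~\eqref{R}, and this relation survives multiplication by $M_D$ and the addition of $M_L$.

In models 5--8 and 10, $L_-$ has no Dirac coupling, so $m_{0-}=m_{--}=0$. The doublet $L_+$ couples only to $N_+$. The doublet $L_0$ couples to $N_0$, and also to $N_-$ when $y=2k$. For $y=2$, the inverse above shows that $m_{0+}$ and $m_{++}$ are generically nonzero. The same holds for $y=1$, where the $N_\pm$ block of $M_R$ is arbitrary. For $y=4$ that block is off-diagonal and decoupled from $N_0$, so $m_{++}=0$.

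Finally, $M_L$ makes $m_{00}$ and $m_{+-}$ arbitrary. Rescaling the rows of $M_D$ by complex numbers $t_\alpha$ multiplies the other entries $m_{\alpha\beta}$ by $t_\alpha t_\beta$. This reaches all nonzero values of $m_{0+},m_{++}$ in models 1--8. In model 9 it reaches all nonzero values of the four entries that obey Eq.~\eqref{R}.

\section{Proof of Result 4}
\label{appD}

To show that the type I term does not vanish identically, or that it reaches a given rank, it suffices to exhibit one choice of couplings. We may set any allowed coupling to zero as long as $M_R$ stays nonsingular.

\emph{Part (i).} Let $n\leq6$, so that $j\leq2$. If $j=1$, then $n_-\leq1$ and there is no pair of type $-1$. Equation \eqref{blocks} forces $w=0$ in every pair of type $+1$. So three fermions have $x=1$, and they can give an ordinary type I term.

If $j=2$, then $n=n_+=6$. Grouping single fermions into pairs with $w=0$, the charges are $1\pm w_r$ with $\sum w_r^2=3$. A Dirac coupling needs $x=2$ or $x=2-2k\in\{0,-2\}$, which requires $w_r^2=1$ or $9$. The second value is impossible, so $M_D=0$ unless some $w_r^2=1$. In that case the pair with charges $(2,0)$ can be given the mass matrix $\left(\begin{smallmatrix}0&b\\ b&c\end{smallmatrix}\right)$. Its inverse has first entry $-c/b^2$, and the type I term is nonzero.

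\emph{Part (ii).} For $n=3j$ all blocks have type $+1$, so $\sum w^2=(j^3-j)/2$. For $j=1$ this gives $x=(1,1,1)$. For $j\geq2$, $k$ is an integer, and by Eq.~\eqref{rules} a fermion connected to the leptons has $x\equiv j\pmod 2$.

For even $j$ there are thus exactly $3j/2$ pairs, all with odd $w$. For odd $j$ there are at most $(3j-1)/2$ pairs with $w\neq0$, all with even $w$, and the other fermions have $x=1$. The values of $\sum w^2$ are $3,12,30,60$ for $j=2,3,4,5$. The solutions for the nonzero $|w|$ are
\begin{align*}
j=2:&\ (1,1,1),\\
j=3:&\ (2,2,2),\\
j=4:&\ (3,3,3,1,1,1),\ (5,1,1,1,1,1),\\
j=5:&\ (4,4,4,2,2,2),\ (6,4,2,2),\ (6,2,2,2,2,2,2).
\end{align*}
These are the spectra of Table~\ref{minimal}. Each is connected to the leptons, by Eq.~\eqref{rules}.

For the ranks, order one copy of Eq.~\eqref{chain} as $j,\,2-j,\,j-2,\,4-j,\dots$. Neighboring charges add up to $2$ or $0$, and the last charge is $1$ or $0$. Keep only the masses between neighbors and the last diagonal entry. The determinant is a single nonzero monomial, and so is the minor with the first row and column removed. The first entry of the inverse is therefore nonzero, and three copies give rank 3.

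For $j=5$, $\Phi_1$ couples the leptons to the fermions with $x=1$, which can have their own Majorana masses. Seven such fermions give rank 3. In the last row of the table only one fermion has a Dirac coupling, and the rank is 1.

In the remaining spectrum, the six fermions with $x=6$ or $2$ have no mass terms among themselves. Listing them first,
\begin{equation*}
M_R=\begin{pmatrix}0&C\\ C^T&E\end{pmatrix},\qquad
M_R^{-1}=\begin{pmatrix}*&*\\ *&0\end{pmatrix},
\end{equation*}
where $C$ is an invertible $6\times6$ matrix. The Dirac couplings involve only the fermions with $x=0$, which lie in the second block. Hence $M_DM_R^{-1}M_D^T=0$.

\end{document}
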